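\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A greedy proof of operator-free sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise sparse domination principle of
Lerner, Lorist and Ombrosi for families of functions indexed by cubes.
The sparse family is produced by one greedy covering rule. The proof uses
neither the Calder\'on--Zygmund decomposition nor the Lebesgue
differentiation theorem, and it needs no decomposition of the function
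over generations of stopping cubes.
\end{abstract}

\maketitle

\section{Introduction}

A pointwise sparse bound estimates a function on a cube $Q\subset\R^n$ by
an expression
$$
\Big(\sum_{P\in\F}\gamma_P^r\chi_P\Big)^{1/r},
$$
in which $\F$ is a sparse family of dyadic subcubes of $Q$ and the number
$\gamma_P$ is determined locally at $P$. An early example is Lerner's local
mean oscillation formula \cite{Le10}, refined by Hyt\"onen \cite{Hy14}.
For operators, a stopping time argument of Lacey \cite{La17} led to the
general principles of Lerner \cite{Le16}, Lerner and Ombrosi \cite{LO20}
and Lorist \cite{Lo21}. These two lines were joined by Lerner, Lorist and
Ombrosi in \cite[Theorem 3.2]{LLO22}, where the operator is replaced by a
family of functions $f_P$ indexed by cubes. Their theorem is the subject of
this note. For recent uses of it, see \cite{CLR26,Le26}.

The proof in \cite{LLO22} attaches an exceptional set to each cube. It
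applies the Calder\'on--Zygmund decomposition to this set, and then repeats
the procedure inside each of the resulting cubes. Lebesgue's
differentiation theorem is needed at each stage to show that the exceptional
set has been covered. A separate domination principle
\cite[Proposition 3.1]{LLO22} then follows almost every point down to its
last stopping cube and expands $|f_Q|^r$ over all generations. Recently
Di~Plinio \cite[Proposition 5.1]{DP26} gave a direct proof of a variant for
the differences $f_Q-f_P$. That proof also telescopes along the successive
stopping cubes containing a point.

\bigskip

Our approach is to cover $Q$ by \emph{good} sets. Each cube $P$ has a large
subset $G_P$ on which the relevant functions are at most $\gamma_P$. We
visit the dyadic cubes from large to small and obey one rule:
\begin{quote}
\emph{select a cube if more than the fraction $1/(2^n+1)$ of it is not yet
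covered by the good sets of the cubes selected so far.}
\end{quote}
After its turn, every dyadic cube is mostly covered, whether it was selected
or not. This single inequality does two jobs. It forces the uncovered part
of $Q$ to be a null set, and it forces the good set of each newly selected
cube to overlap an earlier one. Thus every selected good set is joined to
$G_Q$ by a finite chain of overlaps, and the sparse bound on that set is
just the hypothesis of the theorem applied to this chain. There is no
descent to terminate and no sum over generations to rearrange.

Several ingredients are borrowed. Selecting a set when enough of it is
uncovered is the idea of the C\'ordoba--Fefferman covering lemma
\cite{CF75}. Conde-Alonso, Lorist and Rey \cite[Section 1]{CLR26} use such a
selection to dominate maximal functions; see also \cite{Rey22} for greedy
algorithms for sparse families. The difference here is that a cube covers
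only its good set, which makes it possible to build chains and so to treat
sums over many scales. The good sets, and the estimate of $f_{R,P}$ through a
point that is good for both cubes, come from \cite{LO20,LLO22}. The
comparison with the dyadic parent and the packing estimate are the familiar
ones from the Calder\'on--Zygmund decomposition.

\bigskip

Section \ref{sec:def} fixes the notation. Section \ref{sec:main} contains
the complete proof of the pointwise principle, with an explicit constant.
In Section \ref{sec:form}, which is a supplement, we check that the same
selection also gives the bilinear form principle of \cite{LLO22}.

\section{Main definitions}\label{sec:def}

The notions below are those of \cite{LLO22}. We fix a cube $Q\subset\R^n$
once and for all, and we take all cubes to be half-open.

\subsection{Sparse families}
We write $\D(P)$ for the collection of dyadic subcubes of a cube $P$,
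including $P$ itself. Let $\eta\in(0,1)$. A family $\F\subset\D(Q)$ is
\emph{$\eta$-sparse} if it is a union of families $\F_0=\{Q\},\F_1,\F_2,\dots$,
each consisting of pairwise disjoint cubes, such that the sets
$\Omega_k:=\bigcup_{P\in\F_k}P$ decrease, $|\Omega_k|\to0$, and
$$
|P\setminus\Omega_{k+1}|\ge\eta|P|,\qquad P\in\F_k.
$$

\subsection{Families of functions}
Let $f_P$ and $f_{R,P}$ be real- or complex-valued measurable functions,
given for $P\in\D(Q)$ and $R\in\D(P)$, and let $r\in(0,\infty)$. There are
two hypotheses. The first is the \emph{$\ell^r$-condition}: for all
$m\ge1$ and all cubes $P_1\supset\dots\supset P_m$ in $\D(Q)$,
\begin{equation}\label{lr}
|f_{P_1}|^r\le C_r^r\Big(\sum_{k=1}^{m-1}|f_{P_{k+1},P_k}|^r
+|f_{P_m}|^r\Big)\quad\text{a.e. on }P_m.
\end{equation}
The second is that, for $P\in\D(Q)$ and $R\in\D(P)$,
\begin{equation}\label{tri}
|f_{R,P}|\le|f_R|+|f_P|\quad\text{a.e. on }R.
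\end{equation}
The associated \emph{sharp maximal function} is
$$
m_P^{\#}f(x):=\sup_{R\in\D(P):\,x\in R}\osc(f_{R,P};R),\qquad x\in P,
$$
where $\osc(u;R):=\esssup_{x,y\in R}|u(x)-u(y)|$. It is taken to be zero
outside $P$.

\subsection{Rearrangements}
For measurable $u$ and $t>0$ put
$$u^*(t):=\inf\{a>0:|\{|u|>a\}|\le t\}\in[0,\infty].$$
By continuity of the measure,
\begin{equation}\label{rear}
|\{|u|>u^*(t)\}|\le t.
\end{equation}
Coefficients below may be infinite, and we agree that $\infty\cdot0=0$.

\section{Main results}\label{sec:main}

\subsection{A greedy covering lemma}
The following statement involves only sets.

\begin{lemma}\label{greedy}
Let $\eta\in(0,1)$ and $\theta:=1/(2^n+1)$. For each $P\in\D(Q)$ let
$G_P\subset P$ be a measurable set with
$|P\setminus G_P|\le(1-\eta)\theta|P|$. Then there is an $\eta$-sparse
family $\F\subset\D(Q)$ such that
\begin{enumerate}
\item[(i)] the sets $G_P$, $P\in\F$, cover almost all of $Q$;
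\item[(ii)] for each $R\in\F\setminus\{Q\}$ there is a $P\in\F$ with
$P\supsetneq R$ and $|G_R\cap G_P|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Visit the cubes $R\in\D(Q)$ in order of decreasing size, and put $R$ into
$\F$ exactly when its uncovered part
$$
U_R:=R\setminus\bigcup_{P\in\F:\,P\supsetneq R}G_P
$$
satisfies $|U_R|>\theta|R|$. In particular $Q\in\F$. For every $R\in\D(Q)$
we then have
\begin{equation}\label{key}
\Big|R\setminus\bigcup_{P\in\F:\,P\supseteq R}G_P\Big|\le\theta|R|,
\end{equation}
since this set lies in $R\setminus G_R$ if $R\in\F$, and equals $U_R$
otherwise.

(i) Let $Z:=Q\setminus\bigcup_{P\in\F}G_P$. If cubes $R_j\in\D(Q)$ cover
$Z$, then $|Z|\le\theta\sum_j|R_j|$ by \eqref{key}. The infimum of
$\sum_j|R_j|$ over such covers is the Lebesgue measure of $Z$. Hence
$|Z|\le\theta|Z|$, that is, $|Z|=0$.

(ii) By \eqref{key} for the dyadic parent of $R$,
$$|U_R|\le2^n\theta|R|=(1-\theta)|R|<|G_R|.$$
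So $|G_R\setminus U_R|>0$, which is (ii).

To see that $\F$ is sparse, let $\F_k$ consist of the cubes of $\F$ that are
strictly contained in exactly $k$ cubes of $\F$. These are pairwise disjoint,
and each cube of $\F_{k+1}$ lies in a cube of $\F_k$. If $P\in\F_k$, then
$U_R\subset R\setminus G_P$ for the cubes $R\in\F_{k+1}$ inside $P$. Summing
$\theta|R|<|U_R|$ over them gives
$$\theta|P\cap\Omega_{k+1}|\le|P\setminus G_P|\le(1-\eta)\theta|P|.$$
Thus $|P\setminus\Omega_{k+1}|\ge\eta|P|$ and $|\Omega_k|\le(1-\eta)^k|Q|$.
\end{proof}

\subsection{The pointwise sparse domination principle}
We now prove \cite[Theorem 3.2]{LLO22}. As only subcubes of $Q$ enter our
hypotheses, the statement includes the local version
\cite[Remark 3.3]{LLO22}.

\begin{theorem}\label{main}
Let $r\in(0,\infty)$ and assume \eqref{lr} and \eqref{tri}. For every
$\eta\in(0,1)$ there is an $\eta$-sparse family $\F\subset\D(Q)$ such that
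\begin{equation}\label{dom}
|f_Q|\le2^{\max(1,1/r)}\,C_r\Big(\sum_{P\in\F}\gamma_P^r\chi_P\Big)^{1/r}
\quad\text{a.e. on }Q,
\end{equation}
where
$$
\gamma_P:=(f_P\chi_P)^*\big(\tfrac{1-\eta}{2^{n+2}}|P|\big)
+(m_P^{\#}f)^*\big(\tfrac{1-\eta}{2^{n+2}}|P|\big).
$$
\end{theorem}

\begin{proof}
Put
$$G_P:=\{y\in P:|f_P(y)|+m_P^{\#}f(y)\le\gamma_P\}.$$
By \eqref{rear}, $|P\setminus G_P|\le\frac{1-\eta}{2^{n+1}}|P|
\le(1-\eta)\theta|P|$. Let $\F$ be the family given by Lemma \ref{greedy}.

If $R\subset P$, then by \eqref{tri} we have for a.e. $(x,y)\in R\times R$
$$
|f_{R,P}(x)|\le\osc(f_{R,P};R)+|f_{R,P}(y)|
\le m_P^{\#}f(y)+|f_P(y)|+|f_R(y)|.
$$
When $|G_R\cap G_P|>0$ we may take $y\in G_R\cap G_P$, and so
\begin{equation}\label{link}
|f_{R,P}|\le\gamma_P+\gamma_R\quad\text{a.e. on }R.
\end{equation}

Fix $S\in\F$. Using (ii) repeatedly, we climb from $S$ to $Q$ and obtain
cubes $Q=P_1\supsetneq\dots\supsetneq P_m=S$ in $\F$ with
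$|G_{P_{k+1}}\cap G_{P_k}|>0$. By \eqref{lr} and \eqref{link}, a.e. on $G_S$,
$$
|f_Q|^r\le C_r^r\Big(\sum_{k=1}^{m-1}(\gamma_{P_k}+\gamma_{P_{k+1}})^r
+\gamma_{P_m}^r\Big)\le2^{\max(r,1)}C_r^r\sum_{k=1}^m\gamma_{P_k}^r.
$$
Every $P_k$ contains $G_S$, so \eqref{dom} holds a.e. on $G_S$. By (i), it
holds a.e. on $Q$.
\end{proof}

\begin{remark}
The only property of $\gamma_P$ that we used is the bound
$|P\setminus G_P|\le(1-\eta)\theta|P|$. Therefore \eqref{dom} is also true
with the coefficients
$$
\big((|f_P|+m_P^{\#}f)\chi_P\big)^*\big(\tfrac{1-\eta}{2^n+1}|P|\big)
\le\gamma_P.
$$
Here $2^n+1$ cannot be replaced by any number less than $2^n$. Indeed, let
$f_Q$ be the indicator of a dyadic child of $Q$, let $f_P=0$ for $P\ne Q$,
and let $f_{R,P}=f_P-f_R$. Then \eqref{lr} holds with $r=C_r=1$,
\eqref{tri} holds, and all $m_P^{\#}f$ vanish. Moreover
$(f_P\chi_P)^*(t|P|)=0$ for all $P$ and all $t\ge2^{-n}$. So for small
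$\eta$ all the coefficients would be zero.
\end{remark}

\section{The bilinear form principle}\label{sec:form}

For completeness we deduce \cite[Theorem 3.4]{LLO22} from Lemma
\ref{greedy} as well. We do not claim that this deduction is shorter than the
original one. Write $\langle u\rangle_{q,R}:=(\frac1{|R|}\int_R|u|^q)^{1/q}$,
and define $m_{P,q}^{\#}f$ like $m_P^{\#}f$, with $\osc$ replaced by
$$
\osc_q(u;R):=\Big(\frac1{|R|^2}\int_R\int_R|u(x)-u(y)|^q\,dx\,dy\Big)^{1/q}.
$$
In this section the constants implied by $\lesssim$ depend only on $r$.

\begin{theorem}\label{form}
Let $0<r<q<\infty$, put $s:=(q/r)'$, and assume \eqref{lr} and \eqref{tri}.
For every $\eta\in(0,1)$ there is an $\eta$-sparse family $\F\subset\D(Q)$
such that, for all measurable $g\ge0$,
$$
\int_Q|f_Q|^rg\lesssim C_r^r\sum_{P\in\F}\alpha_P^r\langle g\rangle_{s,P}|P|.
$$
Here $\alpha_P:=a_P+b_P$, where $a_P:=(f_P\chi_P)^*(\lambda|P|)$,
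$b_P:=(m_{P,q}^{\#}f)^*(\lambda|P|)$ and $\lambda:=\frac{1-\eta}{2^{n+2}}$.
\end{theorem}

\begin{proof}
Let $B_P:=\{x\in P:|f_P(x)|>a_P\}$, and let $B_P'$ be the union of the cubes
$R\in\D(P)$ with $|R\cap B_P|>\frac34|R|$. Summing over the maximal ones
gives $|B_P'\setminus B_P|\le\frac13|B_P|$. By \eqref{rear}, the sets
$$G_P:=\{x\in P\setminus(B_P\cup B_P'):m_{P,q}^{\#}f(x)\le b_P\}$$
satisfy $|P\setminus G_P|\le\frac73\lambda|P|\le\frac78(1-\eta)\theta|P|$.
Apply Lemma \ref{greedy} with $\frac{1+7\eta}{8}$ in place of $\eta$. The
resulting family $\F$ is both $\eta$-sparse and $\frac18$-sparse. For each
$R\in\F\setminus\{Q\}$ fix a cube $\pi R$ as in (ii).

Let $P=\pi R$. Since $R$ meets $G_P$, we have $\osc_q(f_{R,P};R)\le b_P$ and
$|R\cap B_P|\le\frac34|R|$. Also $|B_R|\le\frac18|R|$, so
$Y:=R\setminus(B_P\cup B_R)$ has measure at least $\frac18|R|$. By
\eqref{tri}, for $x\in R$ and a.e. $y\in Y$,
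$$|f_{R,P}(x)|\le|f_{R,P}(x)-f_{R,P}(y)|+a_P+a_R.$$
Averaging the $q$th power over $R\times Y$, we obtain
\begin{equation}\label{linkq}
\langle f_{R,P}\rangle_{q,R}^r
\le2^r\big(8b_P^q+(a_P+a_R)^q\big)^{r/q}\lesssim\alpha_P^r+\alpha_R^r.
\end{equation}

By (i), for a.e. $x\in Q$ there is a largest $S\in\F$ with $x\in G_S$.
Attach to $x$ the chain $S,\pi S,\pi^2S,\dots,Q$, and let $A_R\subset R$ be
the set of points whose chain contains $R$. Then \eqref{lr} gives, a.e. on
$Q$,
$$
|f_Q|^r\le C_r^r\Big(\sum_{P\in\F}\alpha_P^r\chi_P
+\sum_{R\in\F\setminus\{Q\}}|f_{R,\pi R}|^r\chi_{A_R}\Big).
$$
Multiply by $g$ and integrate. The first sum is acceptable, because
$\int_Pg\le\langle g\rangle_{s,P}|P|$. For the second, H\"older's inequality
and \eqref{linkq} give
$$
\int_{A_R}|f_{R,\pi R}|^rg\lesssim\alpha_R^r\langle g\rangle_{s,R}|R|
+\alpha_{\pi R}^r|R|^{r/q}\|g\chi_{A_R}\|_{L^s}.
$$
For a fixed $P\in\F$, the sets $A_R$ with $\pi R=P$ are pairwise disjoint
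subsets of $P$, and $\sum_{\pi R=P}|R|\le8|P|$ by sparseness. Hence, by
H\"older's inequality for sums,
$$
\sum_{\pi R=P}|R|^{r/q}\|g\chi_{A_R}\|_{L^s}
\le(8|P|)^{r/q}\|g\chi_P\|_{L^s}\le8\langle g\rangle_{s,P}|P|.
$$
Multiplying by $\alpha_P^r$ and summing over $P\in\F$ proves the theorem.
\end{proof}

\end{document}
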